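\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\w}{\mathbf{w}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[An elementary proof of heavy cluster repulsion]{An elementary proof of heavy cluster repulsion in Bernoulli percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell, Chu, Rodgers, Terlov, and Tserunyan proved that in Bernoulli percolation on any quasi-transitive graph, the vertices of one cluster that are adjacent to a given other cluster almost surely have finite total modular weight. We give a short proof of this theorem, which includes Tim\'ar's theorem on unimodular graphs as a special case.

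The new ingredient is a deterministic count of cut vertices. It replaces the use of hyperfiniteness, measured equivalence relations, and the indistinguishability of clusters. The only probabilistic tools needed are finite energy, ergodicity, the monotone coupling, and mass transport.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The study of percolation on general quasi-transitive graphs, initiated by Benjamini and Schramm \cite{BS}, brought attention to a regime that Euclidean lattices do not have: infinitely many infinite clusters may coexist. On unimodular graphs, much of what is known about this regime comes from the mass transport principle \cite{BLPS}. On nonunimodular graphs that principle is tilted by a weight function, and infinite sets have to be replaced by sets of infinite weight. This paper concerns one result of this kind, which limits how often two clusters can come next to each other.

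We first fix the terminology. Throughout, $G=(V,E)$ is an infinite, connected, locally finite, simple graph, and $\Gamma$ is a closed subgroup of $\Aut(G)$ with finitely many orbits on $V$. The main case is $\Gamma=\Aut(G)$. In \textbf{Bernoulli$(p)$ percolation}, whose law is denoted by $\pr_p$, each edge is \textbf{open} with probability $p$ and \textbf{closed} otherwise, independently of the others. The set $\omega$ of open edges is the \textbf{configuration}, and the components of $(V,\omega)$ are its \textbf{clusters}. With $m$ a left Haar measure on $\Gamma$ and $\Gamma_x$ the stabilizer of $x$, the \textbf{relative weight function} is
\[
\w^x(y):=m(\Gamma_y)/m(\Gamma_x).
\]
A set $A\subseteq V$ is \textbf{light} if $\sum_{y\in A}\w^x(y)<\infty$ and \textbf{heavy} otherwise; the choice of $x$ does not matter. When $\Gamma$ is unimodular, the light sets are exactly the finite ones. For disjoint $X,Y\subseteq V$, the \textbf{touching set} $\tau(X,Y)$ consists of the vertices of $X$ that have a neighbor in $Y$.

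H\"aggstr\"om, Peres, and Schonmann raised the problem of \textbf{cluster repulsion}.

\begin{ques}[\cite{HPS}]\label{ques:HPS}
On a quasi-transitive graph and for arbitrary $p$, is $\tau(C,D)$ finite $\pr_p$-a.s.\ for all distinct infinite clusters $C,D$?
\end{ques}

They observed that on any graph at most countably many values of $p$ are exceptional. Tim\'ar \cite{Timar} gave a positive answer for unimodular graphs. Bell, Chu, Rodgers, Terlov, and Tserunyan \cite{BCRTT} then extended his theorem to all quasi-transitive graphs in the following form.

\begin{thm}[Heavy cluster repulsion, \cite{BCRTT}]\label{thm:main}
For every $p\in[0,1]$, $\pr_p$-almost surely, $\tau(C,D)$ is light for all distinct clusters $C,D$.
\end{thm}

Our purpose is to prove Theorem~\ref{thm:main} by elementary means. We assume no result of \cite{BCRTT} or \cite{Timar}, and the unimodular and nonunimodular cases are treated together. Like the first proof in \cite{BCRTT}, ours uses the monotone coupling, so it does not cover the more general insertion and deletion tolerant processes of \cite[Remark~2.6]{Timar}. It also does not exclude infinite light touching sets, and so does not settle Question~\ref{ques:HPS} for nonunimodular graphs.

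\subsection{Outline of the argument and our main contributions}

The earlier proofs start from an infinite, or heavy, touching set and go through three steps.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Local modifications produce a touching set with at least three ends. This uses the indistinguishability of clusters \cite{LS,Tang} and a case analysis of which clusters touch which.
\item Three ends force a form of nonamenability. In \cite{Timar} this is exponential growth, obtained from an invariant forest. In \cite{BCRTT} it is nonhyperfiniteness, obtained from the theory of measure class preserving graphs \cite{CTT,TTD}.
\item A contradiction follows, either from a further mass transport or, in the first proof of \cite{BCRTT}, by approximating $p$ from below with parameters at which all touching sets are finite.
\end{enumerate}

We show that splitting a touching set into \emph{two} large parts is already impossible, and two parts are much easier to produce than three. Informally, a vertex of $\tau(C,D)$ is \emph{splitting} if its removal from $C$ leaves two components that each contain a large part of $\tau(C,D)$; see Definition~\ref{def:splitting}. The proof has two steps.
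\begin{enumerate}[label=(\alph*),leftmargin=*]
\item There are no splitting vertices (Theorem~\ref{thm:nosplit}).
\item A heavy touching set would yield a splitting vertex, by rewiring a single cycle (Lemma~\ref{lem:heavy} and Proposition~\ref{prop:split}).
\end{enumerate}

Here is the idea of (a) in the unimodular case. Suppose that a fixed fraction of the points of a finite touching set cut it into two parts of size at least $k$. A deterministic count (Lemma~\ref{lem:count}) shows that an average point $u$ then has order $k$ partners $v$ with at most $2k$ touching points lying between $u$ and $v$. Closing edges at $u$ and $v$ makes these points into a whole touching set, at bounded cost in probability. So the size $\xi$ of the touching set at a given edge satisfies $\E[\xi;\,\xi\le 2k]\ge ck$, with $c>0$ independent of $k$. But $\E[\xi;\,\xi\le 2k]=o(k)$ for every nonnegative random variable. To handle weights, we apply the same count to the points of weight above $t$ and integrate over $t$.

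Several ideas are borrowed. Lemma~\ref{lem:countable} is the observation of \cite{HPS} mentioned above, and approaching $p$ through nonexceptional parameters is the idea of \cite[Section~3]{BCRTT}. Working in a block and joining two touching pairs by disjoint paths comes from \cite[Lemmas~2.1--2.3]{Timar}. So does the device of closing two cuts to trap a finite part of a touching set, which Tim\'ar uses to exclude exactly two ends. Counting cut vertices inside finite sets goes back to Burton and Keane \cite{BK}, and Lemma~\ref{lem:two} adapts the argument of Newman and Schulman \cite{NS}. Our contribution is Lemma~\ref{lem:count} and the resulting inequality \eqref{eq:key}, which make no distinction between two ends and many.

\subsubsection*{Declaration on the use of generative AI}
This paper, including its proofs, was written by an AI system.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
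\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Finite energy, ergodicity, and mass transport}

Let $\Delta$ be the maximum degree of $G$. Fix $o\in V$, and write $\w:=\w^o$ and $\w(A):=\sum_{x\in A}\w(x)$. The ratio $\w^x(y)=\w(y)/\w(x)$ is invariant under the diagonal action of $\Gamma$. In particular, it is bounded over adjacent pairs $x,y$. We use three standard facts.

\smallskip\noindent\textbf{Finite energy.} Let $F\subseteq E$ be finite. If every configuration in an event $\mathcal A$ agrees outside $F$ with some configuration in an event $\mathcal B$, then conditioning on the edges outside $F$ gives
\begin{equation}\label{eq:energy}
\pr_p(\mathcal B)\ge \min(p,1-p)^{|F|}\,\pr_p(\mathcal A).
\end{equation}

\smallskip\noindent\textbf{Ergodicity.} If a subgroup $\Lambda\le\Gamma$ has an infinite orbit on $V$, then it can move any finite set of edges off itself. Consequently every $\Lambda$-invariant event has $\pr_p$-probability $0$ or $1$; see \cite[Chapter~7]{LP}.

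\smallskip\noindent\textbf{Tilted mass transport principle (TMTP).} Let $\rho$ be chosen uniformly from a set of representatives of the $\Gamma$-orbits on $V$, independently of $\omega$. If $f(x,y)=f(x,y;\omega)\ge0$ is measurable and invariant under the diagonal action of $\Gamma$, then
\begin{equation}\label{eq:TMTP}
\E_p\sum_{y\in V}f(\rho,y)=\E_p\sum_{x\in V}f(x,\rho)\,\w^\rho(x);
\end{equation}
see \cite[Section~3]{BLPS} or \cite[Section~8.2]{LP}. We call $f(x,y)$ the mass that $x$ sends to $y$.

\subsection{Tangent clusters and splitting vertices}

We write $C(u)$ for the cluster of $u$, viewed as a graph with its open edges. Let $\cN(u)$ be the set of clusters other than $C(u)$ that contain a neighbor of $u$, so that $|\cN(u)|\le\Delta$.

As in \cite{CTT,TTD}, a set of vertices is \textbf{nonvanishing} if for some $t>0$ it has infinitely many elements of weight greater than $t$, and \textbf{vanishing} otherwise. We call disjoint sets $X,Y\subseteq V$ \textbf{tangent} if $\tau(X,Y)$ is nonvanishing. This relation is symmetric, because degrees are bounded and neighbors have comparable weights. The pigeonhole principle gives:
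\begin{enumerate}[label=$(\ast)$,leftmargin=*]
\item If $X$ and $Y$ are tangent and, after discarding finitely many vertices, each is divided into finitely many parts, then some part of $X$ is tangent to some part of $Y$.
\end{enumerate}

\begin{defn}\label{def:splitting}
A vertex $u$ is \textbf{splitting} if there is $D\in\cN(u)$ such that at least two components of $C(u)-u$ are tangent to $D$.
\end{defn}

The next lemma is a standard application of the TMTP; compare \cite[Section~4.2]{BCRTT}.

\begin{lem}\label{lem:heavy}
Almost surely, any two distinct clusters $C,D$ with $\tau(C,D)$ heavy are tangent.
\end{lem}

\begin{proof}
A nonempty vanishing set attains its maximal weight, and does so at finitely many vertices. For each $D\in\cN(x)$ with $\tau(C(x),D)$ vanishing, let $x$ divide a unit of mass equally among the vertices of maximal weight in that set. The left side of \eqref{eq:TMTP} is at most $\Delta$. The sum on the right is infinite whenever $\rho$ has maximal weight in a heavy vanishing touching set. So this event is null, and by invariance the same holds for every vertex in place of $\rho$.
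\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Absence of splitting vertices in Bernoulli percolation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section carries out step (a).

\begin{thm}\label{thm:nosplit}
For every $p\in(0,1)$, there are $\pr_p$-a.s.\ no splitting vertices.
\end{thm}

\subsection{Parameters with finite touching sets}

Let $(U_e)_{e\in E}$ be independent and uniform on $[0,1]$, and put $\omega_q:=\{e:U_e<q\}$. Then $\omega_q$ has law $\pr_q$, and $\omega_q$ increases to $\omega_p$ as $q\uparrow p$. Call $q\in(0,1)$ \textbf{good} if $\pr_q$-a.s.\ all touching sets between distinct clusters are finite.

\begin{lem}[\cite{HPS}]\label{lem:countable}
All but countably many $q\in(0,1)$ are good.
\end{lem}

\begin{proof}
For $x,y\in V$, let $R_{xy}$ be the infimum of those $q$ for which $\omega_q$ connects $x$ to $y$. If $q$ is not good, there are $x,y$ that with positive probability lie in distinct $\omega_q$-clusters with infinitely many edges of $G$ between them. Given $\omega_q$, the labels of these edges are independent and uniform on $[q,1]$, so $R_{xy}=q$ a.s.\ on this event. Thus $q$ is an atom of one of the countably many random variables $R_{xy}$.
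\end{proof}

\subsection{Counting cut vertices}

\begin{defn}
Let $C$ be a connected graph, $T$ a set of its vertices, and $k\ge1$ an integer.
\begin{itemize}[leftmargin=*]
\item A vertex $u\in T$ is a \textbf{$k$-cut} for $(C,T)$ if at least two components of $C-u$ each contain at least $k$ vertices of $T$.
\item A pair $(u,v)\in T\times T$ is \textbf{$k$-close} for $(C,T)$ if, by deleting some edges incident to $u$ or $v$, one can leave $u$ and $v$ in a common component that contains at most $2k$ vertices of $T$.
\end{itemize}
\end{defn}

Closeness is symmetric, and $(u,u)$ is always $k$-close.

\begin{lem}\label{lem:count}
Suppose that $|T|=n<\infty$, and that $(C,T)$ has $s$ $k$-cuts and $N$ ordered $k$-close pairs. Then $ks^2\le 2nN$. In particular, for every $\delta>0$,
\begin{equation}\label{eq:count}
s\le\delta n+\frac{N}{\delta k}.
\end{equation}
\end{lem}

\begin{proof}
We may assume $s\ge1$. Fix a vertex $r$ of $C$. For each $k$-cut $u$, choose a component $K_u$ of $C-u$ that avoids $r$ and contains at least $k$ vertices of $T$. Let $u\neq v$ be $k$-cuts.
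\begin{itemize}[leftmargin=*]
\item If $v\in K_u$, then $C-K_u$ is connected, contains $r$, and avoids $v$. So it is disjoint from $K_v$, that is, $K_v\subseteq K_u$.
\item If $v\notin K_u$ and $u\notin K_v$, then $K_u\cup\{u\}$ lies in a component of $C-v$ other than $K_v$, so $K_u\cap K_v=\emptyset$.
\end{itemize}
Thus any two of the sets $A_u:=K_u\cap T$ are nested or disjoint. By traversing their inclusion forest depth first, we can number $T$ as $1,\dots,n$ so that every $A_u$ is an interval.

Let $Q$ be the set of multiples of $k$ in $\{1,\dots,n\}$. The sets $A_u\cap Q$ are nonempty, and any two are nested or disjoint. At most $2|Q|\le 2n/k$ of them are distinct: together with $Q$ and its singletons, they form a rooted tree with $|Q|$ leaves in which every other node has at least two children. By the Cauchy--Schwarz inequality, at least $ks^2/(2n)$ ordered pairs $(u,v)$ of $k$-cuts satisfy $A_u\cap Q=A_v\cap Q$.

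It remains to see that such a pair is $k$-close, and we may assume $u\ne v$. Since $K_u$ meets $K_v$, by symmetry we may also assume that $v\in K_u$, so that $K_v\subseteq K_u$. The set $A_u\setminus A_v$ is a union of two intervals containing no multiple of $k$, so it has at most $2k-2$ elements. Delete the edges from $u$ to the complement of $K_u$ and the edges from $v$ to $K_v$. The component of $u$ now lies in $\{u\}\cup(K_u\setminus K_v)$, so it has fewer than $2k$ vertices of $T$. It contains $v$, because a self-avoiding path from $u$ to $v$ inside $K_u\cup\{u\}$ does not enter $K_v$.

This proves $ks^2\le 2nN$, and \eqref{eq:count} follows from $\sqrt{2ab}\le a+b$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nosplit}}

For $u\in V$, $D\in\cN(u)$, and $\theta\in(0,1)$, set
\[
T_\theta=T_\theta(u,D):=\{x\in\tau(C(u),D):\w^u(x)>\theta\}.
\]
This set contains $u$. With cuts and closeness taken for $(C(u),T_\theta)$, define
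\begin{align*}
a_k(u,D)&:=\int_0^1\ind\{u\text{ is a $k$-cut}\}\,d\theta,\\
b_k(u,D)&:=\int_0^1\big|\{v:(u,v)\text{ is $k$-close}\}\big|\,d\theta,\\
c_k(u,D)&:=\int_0^1|T_\theta|\,\ind\{|T_\theta|\le 2k\}\,d\theta,
\end{align*}
where $\infty\cdot0=0$. Put $\bar a_k(q):=\E_q\sum_{D\in\cN(\rho)}a_k(\rho,D)$, and define $\bar b_k(q)$ and $\bar c_k(q)$ in the same way. We will show that for all $k\ge1$ and $\delta>0$,
\begin{equation}\label{eq:key}
\bar a_k(p)\le\delta\Delta+\frac{\kappa(p)}{\delta}\cdot\frac{\bar c_k(p)}{k},
\qquad\text{where }\kappa(p):=\Delta\min(p,1-p)^{-2\Delta}.
\end{equation}

\medskip\noindent\textbf{Step 1: $\bar a_k(q)\le\delta\Delta+\bar b_k(q)/(\delta k)$ for good $q$.}
Let $\tau=\tau(C,D)$ be a finite nonempty touching set. Apply \eqref{eq:count} to $C$ and the set $\{x\in\tau:\w(x)>t\}$, and integrate over $t>0$. A vertex $u\in\tau$ belongs to this set exactly when $t=\theta\w(u)$ with $\theta<1$, and the set is then $T_\theta(u,D)$. Therefore
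\begin{equation}\label{eq:layer}
\sum_{u\in\tau}\w(u)\,a_k(u,D)\le\delta\,\w(\tau)+\frac1{\delta k}\sum_{u\in\tau}\w(u)\,b_k(u,D).
\end{equation}
Let $h$ be $a_k$ or $b_k$. For each $D\in\cN(u)$, let $u$ distribute the mass $h(u,D)$ over the finite set $\tau(C(u),D)$ in proportion to weight. The TMTP gives
\[
\bar h(q)=\E_q\sum_{D\in\cN(\rho)}\frac1{\w(\tau(C(\rho),D))}\sum_{u\in\tau(C(\rho),D)}\w(u)\,h(u,D).
\]
The claim now follows from \eqref{eq:layer} and $|\cN(\rho)|\le\Delta$.

\medskip\noindent\textbf{Step 2: $\bar b_k(q)\le\kappa(q)\,\bar c_k(q)$ for all $q\in(0,1)$.}
Fix $\theta$, adjacent vertices $u,y$, and a vertex $v$. When $y\notin C(u)$, write $T=T_\theta(u,C(y))$. Consider the events
\begin{align*}
\mathcal A&:=\{y\notin C(u)\text{ and }(u,v)\text{ is $k$-close for }(C(u),T)\},\\
\mathcal B&:=\{y\notin C(u),\ v\in T,\text{ and }|T|\le 2k\}.
\end{align*}
On $\mathcal A$, close the edges provided by the definition of closeness. They belong to $C(u)$, so $C(y)$ is unchanged and $T$ is replaced by its intersection with the new cluster of $u$. The new configuration is thus in $\mathcal B$. Only edges incident to $u$ or $v$ were changed, so \eqref{eq:energy} gives
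\[
\pr_q(\mathcal A)\le\min(q,1-q)^{-2\Delta}\,\pr_q(\mathcal B).
\]
Sum over $v$ and $y$, integrate over $\theta$, and average over $u=\rho$. The claim follows because each $D\in\cN(u)$ equals $C(y)$ for at least one and at most $\Delta$ neighbors $y$ of $u$.

\medskip\noindent\textbf{Step 3: passing to $p$.}
By Steps 1 and 2, \eqref{eq:key} holds at every good parameter. By Lemma~\ref{lem:countable}, we may let $q\uparrow p$ along a sequence of good parameters. Every finite path in $\omega_p$ eventually lies in $\omega_q$. Hence, eventually, $\omega_q$ and $\omega_p$ induce the same partition of $\rho$ and its neighbors into clusters, which identifies their sets $\cN(\rho)$. Under this identification, each $T_\theta(\rho,D)$ in $\omega_q$ increases to its counterpart in $\omega_p$. Bounded convergence gives $\bar c_k(q)\to\bar c_k(p)$.

If $\rho$ is a $k$-cut in $\omega_p$ for given $D$ and $\theta$, then it is eventually one in $\omega_q$. Indeed, finitely many open paths place the $2k$ witnesses in $T_\theta$ and connect each group of $k$ while avoiding $\rho$, and the two groups remain separated by $\rho$ in $\omega_q\subseteq\omega_p$. Fatou's lemma gives $\bar a_k(p)\le\liminf\bar a_k(q)$. So \eqref{eq:key} holds at $p$.

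\medskip\noindent\textbf{Step 4: conclusion.}
Whether $T_\theta$ is finite or infinite, the quantity $k^{-1}|T_\theta|\ind\{|T_\theta|\le 2k\}$ is at most $2$ and tends to $0$ as $k\to\infty$. Hence $\bar c_k(p)/k\to0$. Since $\delta$ in \eqref{eq:key} is arbitrary, $\bar a_k(p)\to0$.

On the other hand, suppose that $\rho$ is splitting, as witnessed by $D$. Then there is $\theta_0\in(0,1)$ such that two components of $C(\rho)-\rho$ contain infinitely many vertices of $T_{\theta_0}(\rho,D)$. So $a_k(\rho,D)\ge\theta_0$ for every $k$. By Fatou's lemma this has probability zero, and by invariance a.s.\ no vertex is splitting. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tangency of clusters yields splitting vertices}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By a \textbf{tangent pair} we mean an unordered pair of distinct tangent clusters. It remains to prove the following.

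\begin{prop}\label{prop:split}
Let $p\in(0,1)$. If a tangent pair exists with positive $\pr_p$-probability, then so does a splitting vertex.
\end{prop}

The main theorem follows at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cases $p=0$ and $p=1$ are trivial. For $p\in(0,1)$, Theorem~\ref{thm:nosplit} and Proposition~\ref{prop:split} show that a.s.\ there is no tangent pair. By Lemma~\ref{lem:heavy}, a.s.\ no touching set between distinct clusters is heavy.
\end{proof}

\subsection{Two tangent pairs on one cycle}

Recall that being equal or lying on a common cycle is an equivalence relation on $E$, whose classes are the \textbf{blocks} of $G$. Any two edges of $G$ between distinct clusters $C$ and $D$ lie on a common cycle, completed by a path in $C$ and a path in $D$. So all edges between the clusters of a tangent pair lie in one block, which we say \textbf{carries} the pair.

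\begin{lem}\label{lem:two}
Under the hypothesis of Proposition~\ref{prop:split}, there is a cycle $Z$ in $G$ such that, with positive probability, there are tangent pairs $\{C_1,D_1\}\ne\{C_2,D_2\}$ all of whose clusters meet $Z$.
\end{lem}

\begin{proof}
There are countably many blocks, so some block $B$, necessarily infinite, carries a tangent pair with positive probability. Let $\Lambda$ be the setwise stabilizer of $B$ in $\Gamma$. Any element of $\Gamma$ that maps an edge of $B$ into $B$ belongs to $\Lambda$. Hence $\Lambda$ has finitely many orbits on $B$, and so it has an infinite orbit on $V$. By ergodicity, $B$ carries a tangent pair almost surely.

Suppose that $B$ carries exactly one tangent pair $\{C,D\}$, and open an edge between $C$ and $D$. Then $B$ no longer carries any. Indeed, by $(\ast)$, the two clusters of such a pair would contain the two clusters of an old tangent pair carried by $B$, one in each, whereas $C$ and $D$ have been merged. Since $E$ is countable, finite energy shows that carrying exactly one pair has probability zero.

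So $B$ a.s.\ carries two different tangent pairs. Choose an edge between the clusters of each pair. These two edges lie on a common cycle, and $G$ has only countably many cycles.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:split}}

Let $\omega$ belong to the event of Lemma~\ref{lem:two}, and let $F$ be the finite set of edges incident to vertices of $Z$. By finite energy, it suffices to create a splitting vertex by changing $\omega$ on $F$.

Removing the vertices of $Z$ breaks each of $C_1,D_1,C_2,D_2$ into finitely many components, which we call \emph{pieces}. By $(\ast)$, there are tangent pieces $X_i\subseteq C_i$ and $Y_i\subseteq D_i$ for $i=1,2$, and $\{X_1,Y_1\}\ne\{X_2,Y_2\}$. For each of these three or four pieces $W$, fix an open edge $e(W)$ from $W$ to a vertex $z(W)$ of $Z$. Then $z(X_i)\neq z(Y_i)$, as these vertices lie in different clusters.

We claim that, after possibly exchanging the names $X_i$ and $Y_i$ within each pair, $X_1\neq X_2$ and some arc $P$ of $Z$ from $z(X_1)$ to $z(X_2)$ avoids both $z(Y_1)$ and $z(Y_2)$. Here an arc may be a single vertex.
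\begin{itemize}[leftmargin=*]
\item If the two pairs share a piece, name it $Y_1=Y_2$, and take $P$ inside the path $Z-z(Y_1)$.
\item Otherwise, take a shortest arc $P$ from $\{z(X_1),z(Y_1)\}$ to $\{z(X_2),z(Y_2)\}$, and choose the names so that it runs from $z(X_1)$ to $z(X_2)$. By minimality it avoids $z(Y_1)$ and $z(Y_2)$.
\end{itemize}

Let $P'$ be the arc formed by the vertices of $Z$ outside $P$; it contains $z(Y_1)$ and $z(Y_2)$. Open the edges of $P$ and $P'$, keep the edges $e(W)$ open, and close all other edges of $F$. In the new configuration,
\[
C:=P\cup X_1\cup X_2\qquad\text{and}\qquad D:=P'\cup Y_1\cup Y_2
\]
are distinct clusters. The vertex $u:=z(X_1)$ is an endpoint of $P$, so it has a neighbor in $P'$, and $D\in\cN(u)$. The piece $X_1$ is a component of $C-u$, and $X_2$ lies in another component. Both components are tangent to $D$, since $X_i$ is tangent to $Y_i$. Thus $u$ is splitting. \qed

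\end{document}
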